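\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\items}{\mathcal{M}}
\newcommand{\agents}{\mathcal{N}}
\newcommand{\good}{\mathcal{A}}

\begin{document}

\title{On Tight Best-of-Both-Worlds Fair-Share Guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study randomized allocation of indivisible goods to $n$ equally entitled agents with additive valuations. Babaioff, Ezra and Feige showed how to give every agent her proportional share ex-ante and half of her truncated proportional share (TPS) ex-post. They asked whether one half can be raised to the best possible fraction $\frac{n}{2n-1}$, whether the allocations can also be envy-free up to one item (EF1), and whether substantially more than half of the maximin share (MMS) can be guaranteed.

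We answer all three questions positively. Our main result is a deterministic polynomial time algorithm that computes an ex-ante proportional distribution over at most $n$ allocations, each of which is EF1 and gives every agent a $\frac{n}{2n-1}$ fraction of her TPS. The same optimal fraction can be combined with ex-ante envy-freeness, if EF1 is relaxed to envy-freeness up to two items. It can also be combined with ex-ante proportionality and either $\frac{7}{10}$ of the MMS or epistemic EFX. All results come from one bag filling procedure, in which the bags carry prices.
\end{abstract}

\section{Introduction}

An allocation instance has a set $\agents$ of $n\ge 2$ agents and a set $\items$ of $m$ indivisible items. Agent $i$ has a known non-negative value $v_i(g)$ for every item $g$, and she values a set $S$ at $v_i(S)=\sum_{g\in S}v_i(g)$. Entitlements are equal, and no money changes hands. An \emph{allocation} $A=(A_1,\ldots,A_n)$ is a partition of $\items$ among the agents. When items may be left over we speak of a \emph{partial} allocation. A \emph{randomized allocation} is a distribution over allocations.

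Giving all items to a random agent is fair in expectation, although each of its outcomes may be very unfair. A deterministic allocation of a single item, on the other hand, denies all agents but one any chance of getting it. A \emph{best-of-both-worlds} (BoBW) result avoids both defects: it is fair in expectation (\emph{ex-ante}) and in every outcome (\emph{ex-post}). We ask how much ex-post fairness has to be given up in order to be fair ex-ante. For the truncated proportional share, we show that nothing has to be given up.

\subsection{Brief Review of Terminology and Notation}

We use three shares. The \emph{proportional share} is $PS_i=v_i(\items)/n$. The \emph{maximin share} $MMS_i$ is the largest $\mu$ such that $\items$ can be split into $n$ sets, each worth at least $\mu$ to $i$. The \emph{truncated proportional share} $TPS_i$, introduced in \cite{BEF22}, is the largest $t$ satisfying
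\[
\sum_{g\in\items}\min[v_i(g),t]=nt .
\]
It is shown in \cite{BEF22} that $MMS_i\le TPS_i\le PS_i$. An allocation is \emph{$\rho$-TPS} if $v_i(A_i)\ge\rho\cdot TPS_i$ for all $i$, and \emph{$\rho$-MMS} is defined likewise. It is \emph{Prop1} if every agent reaches her proportional share after adding at most one item to her bundle.

Turning to envy, an allocation is \emph{EF1} (respectively, \emph{EF2}) if for all $i,k$, removing at most one item (respectively, two items) from $A_k$ leaves a set that $i$ values at most $v_i(A_i)$. Agent $i$ is \emph{EFX-satisfied} if $v_i(A_k\setminus\{g\})\le v_i(A_i)$ for all $k$ and all $g\in A_k$. An allocation is \emph{EFX} if all agents are EFX-satisfied. It is \emph{epistemic EFX} \cite{CGRSV23} if each agent $i$, separately, can be made EFX-satisfied by redistributing $\items\setminus A_i$ among the others.

A randomized allocation is \emph{ex-ante proportional} if $E[v_i(A_i)]\ge PS_i$ for all $i$. It is \emph{ex-ante envy-free} if $E[v_i(A_i)]\ge E[v_i(A_k)]$ for all $i,k$. When all items are allocated, the second property implies the first.

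\subsection{Previous BoBW Results for Additive Valuations}

One line of work provides ex-post guarantees on envy.

\begin{theorem}[\cite{FSV20,Aziz20}]\label{thm:FSV}
A randomized allocation that is ex-ante envy-free and ex-post EF1 can be computed in polynomial time.
\end{theorem}

Babaioff, Ezra and Feige observed that these allocations may leave an agent with only an $O(1/n)$ fraction of her MMS. They proved the following theorem, which is our starting point.

\begin{theorem}[\cite{BEF22}]\label{thm:BEF}
A randomized allocation that is ex-ante proportional, ex-post $\frac12$-TPS and Prop1, and supported on at most $n$ allocations, can be computed in polynomial time.
\end{theorem}

They also noted that no fraction of the TPS above $\frac{n}{2n-1}$ can be guaranteed, even without an ex-ante requirement. With $2n-1$ items of value $1$, the TPS is $\frac{2n-1}{n}$ and someone gets at most one item. They left open whether this bound can be met in Theorem~\ref{thm:BEF}, and whether ex-ante proportionality, EF1 and an approximation of the TPS can hold together. Their closest result has EF1 and $\frac{n}{2n-1}$-TPS ex-post, but only a $\frac{n}{2n-1}$ fraction of the proportional share ex-ante. They further raised the question of obtaining significantly more than half of the MMS.

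For three agents, Babaioff and Frosh \cite{BF26} combine ex-ante proportionality with $\frac{9}{10}$-MMS and epistemic EFX. For general $n$ we know of no earlier improvement over the fraction $\frac12$ under exact ex-ante proportionality, for either share. Under ex-ante envy-freeness, the best guarantee that we know of is $\frac16$-TPS, due to Ma, Tao and Wang \cite{MTW26}. Their mechanism is also truthful in expectation, a property that we do not pursue.

\subsection{Our Contributions}

Our main result settles the first two of these questions simultaneously.

\begin{theorem}\label{thm:main}
Every instance with additive valuations has a randomized allocation that is ex-ante proportional, and ex-post both $\frac{n}{2n-1}$-TPS and EF1 (and hence Prop1). Such a randomized allocation, supported on at most $n$ allocations, can be computed in deterministic polynomial time.
\end{theorem}

Both share guarantees are optimal for every $n$. For the ex-post guarantee this is the example above, and for the ex-ante guarantee one considers identical valuations. The optimal fraction of the TPS is also compatible with ex-ante envy-freeness.

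\begin{theorem}\label{thm:EF}
For additive valuations, one can compute in deterministic polynomial time a randomized allocation that is ex-ante envy-free, ex-post $\frac{n}{2n-1}$-TPS, Prop1 and EF2, and supported on at most $n(n-1)$ allocations. If partial allocations are allowed, EF2 can be replaced by EF1.
\end{theorem}

The last theorem addresses the third question. It also extends the epistemic EFX guarantee of \cite{BF26} from three agents to any number of agents.

\begin{theorem}\label{thm:MMS}
Theorem~\ref{thm:main} remains true if EF1 is replaced by either one of the following (Prop1 is retained in both cases):
\begin{enumerate}
\item[(a)] $\rho_n$-MMS, where $\rho_n=\max\left[\frac{7}{10},\frac{2n}{3n-1}\right]$;
\item[(b)] epistemic EFX.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:FSV} and~\ref{thm:BEF} are proved by rounding fractional allocations. We instead use duality, which reduces each of our theorems to finding a single fair allocation whose welfare is high in an appropriate sense. The main new ingredient is the procedure that finds this allocation.

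\subsection{Additional Related Work}

Panchapakesan and Vaish \cite{PV26} reduced the existence of ex-ante envy-free distributions to the existence of envy-freeable allocations, a notion studied by Halpern and Shah \cite{HS19}. Theorem~\ref{thm:EF} uses their reduction. We make it run in polynomial time by using the ellipsoid method as Papadimitriou and Roughgarden \cite{PR08} did for correlated equilibria.

Several components of our algorithms are known. The price updates are those of the Hungarian method \cite{Kuhn55}. Leftover items are allocated by envy cycle elimination \cite{LMMS04}, or by the iterated matchings of Brustle et al.\ \cite{BDNSV20}. Bag filling, and the removal of single items and of pairs, are standard in work on the MMS, and the pairing of item $k$ with item $2n+1-k$ is taken from Garg and Taki \cite{GT21}. The reduction to ordered instances is from \cite{BL16,BK20}, and its use for epistemic EFX is from \cite{CGRSV23}.

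Without an ex-ante requirement, $\frac79$-MMS allocations exist \cite{HZ25}. Barman, Bhaskar and Shah \cite{BBS20} find EF1 allocations of welfare at least $\frac12\sum_i PS_i$, even for subadditive valuations. BoBW results for subadditive valuations appear in \cite{FMNP24,Feige26}.

\section{Preliminaries}

For statements about running time, values are integers written in binary. We add items of value $0$ so that $m>2n$. This changes no share, and deleting these items at the end harms none of our guarantees. We write $x^+=\max[x,0]$.

The \emph{welfare} of a (partial) allocation $A$ is $\sum_i v_i(A_i)$. We call $A$ \emph{envy-freeable} if there are prices $p_1,\ldots,p_n$ with $v_i(A_i)-p_i\ge v_i(A_k)-p_k$ for all $i,k$. Prices serve only as a bookkeeping device, and are never paid.

\subsection{From Single Allocations to Distributions}

The following lemma is proved in Appendix~\ref{app:proofs}. Its first part is a standard use of duality. The existence of the distribution in its second part is due to \cite{PV26}.

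\begin{lemma}\label{lem:mix}
Let $\good$ be a set of (possibly partial) allocations. Consider a deterministic polynomial time algorithm that, given positive integers $w_1,\ldots,w_n$, outputs some $A\in\good$.
\begin{enumerate}
\item If the output always satisfies $\sum_i w_iv_i(A_i)\ge\sum_i w_iPS_i$, then an ex-ante proportional distribution over at most $n$ members of $\good$ can be computed in deterministic polynomial time.
\item If the output is always envy-freeable for the valuations $w_1v_1,\ldots,w_nv_n$, then an ex-ante envy-free distribution over at most $n(n-1)$ members of $\good$ can be computed in deterministic polynomial time.
\end{enumerate}
\end{lemma}

Our ex-post properties are unaffected when a valuation is multiplied by a positive constant. We therefore absorb the weights into the valuations, and write $v_i$ for $w_iv_i$. In particular, we may not assume that the valuations are normalized.

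\section{Main Result: The Optimal TPS Guarantee with EF1}\label{sec:main}

By part~1 of Lemma~\ref{lem:mix}, Theorem~\ref{thm:main} follows from the next proposition.

\begin{proposition}\label{pro:main}
For every instance one can compute in deterministic polynomial time an allocation that is EF1 and $\frac{n}{2n-1}$-TPS, and has welfare at least $\sum_i PS_i$.
\end{proposition}

\subsection{Proof Overview}

The algorithm keeps $n$ bags with prices, such that every agent who holds a bag maximizes value minus price. Items are added only to bags of price $0$. There are four phases.

\begin{enumerate}
\item Put one item in each bag, using a maximum weight matching.
\item Run \emph{trials}. In a trial for agent $j$, she gives up her bag, and items are added to whichever bag is vacant until she obtains a bag again. A trial that runs out of items is undone. We stop when the trial of every agent runs out of items. The failure of her trial shows that an agent already has a $\frac{n}{2n-1}$ fraction of her TPS.
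\item If the welfare is too low, replay the failed trial of a suitable agent. At a suitable moment, hand her the bag that was just filled, regardless of its price.
\item Allocate the remaining items by envy cycle elimination.
\end{enumerate}

\subsection{The Algorithm and the Proof}

Throughout, $n$ fixed items are called \emph{seeds}. The \emph{bags} $X_1,\ldots,X_n$ are disjoint sets with one seed each, and the items outside the bags form the \emph{pool}.

\begin{definition}
A \emph{state} consists of bags, prices $p_k\ge0$, utilities $u_i\ge0$, and a one-to-one assignment $\sigma$ of some of the agents to bags, such that for every agent $i$:
\begin{enumerate}
\item[(I1)] $v_i(X_k)\le u_i+p_k$ for every $k$, with equality if $k=\sigma(i)$.
\item[(I2)] $v_i(g)\le u_i$ for every item $g$ that is not a seed.
\item[(I3)] $v_i(X_k\setminus\{g\})\le u_i$ for every $k$, where $g$ is the item most recently added to $X_k$.
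\end{enumerate}
The state is \emph{closed} if every agent holds a bag. It is \emph{$j$-open} if $j$ is the only agent without a bag, and the bag that nobody holds (the \emph{vacant} bag) has price $0$.
\end{definition}

An agent $i$ who holds a bag values it at least $u_i$. Every agent $i$ values the vacant bag of an open state at most $u_i$. Increasing utilities does not harm (I2) or (I3), and no operation below decreases a utility (other than undoing a trial).

\medskip
{\bf Phase 1:} Choosing the seeds.

Match every agent to a distinct item so as to maximize welfare. The matched items are the seeds, and each forms a bag held by the agent matched to it. Duality for the matching LP gives numbers $u_i$ and $q_g\ge0$ with $v_i(g)\le u_i+q_g$ for all $i,g$, with equality on matched pairs, and with $q_g=0$ for unmatched items. Some item is unmatched, so $u_i\ge0$. Giving each bag the price $q_g$ of its seed yields a closed state.

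\medskip
{\bf Phase 2:} Filling the bags.

We first explain how prices are lowered. Suppose that (I1) holds, that all agents other than $j$ hold bags, and that $z$ is the remaining bag, whose price may be positive. Let $s_{ik}=u_i+p_k-v_i(X_k)\ge0$. Form a directed graph on the bags, with an arc of length $s_{ik}$ from $k$ to $\sigma(i)$ for every $i\ne j$ and every $k$. Let $d_k$ be the distance from $z$ to $k$, and let
\[
T=\min_k\,[d_k+p_k].
\]
For $0\le\theta\le T$, a \emph{descent by $\theta$} lowers each price $p_k$ by $\delta_k=(\theta-d_k)^+$, and raises $u_i$ by $\delta_{\sigma(i)}$ for every $i\ne j$. We denote the new prices by $p'$.

\begin{lemma}\label{lem:descent}
After a descent by $\theta$, prices are non-negative and (I1) holds for all $i\ne j$. Moreover, if $d_k\le\theta$, then the agents other than $j$ can be reassigned so that bag $k$ is not held by any of them and (I1) still holds for them. This changes their total value by $p'_z-p'_k$.
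\end{lemma}

\begin{proof}
As $\theta\le d_k+p_k$, we have $\delta_k\le p_k$. As $d_{\sigma(i)}\le d_k+s_{ik}$, we have $\delta_k\le\delta_{\sigma(i)}+s_{ik}$. Hence the new slack $s_{ik}+\delta_{\sigma(i)}-\delta_k$ is non-negative, and it is $0$ for $k=\sigma(i)$.

Now let $d_k\le\theta$, and take a simple shortest path from $z$ to $k$. If it uses the arc from $h$ to $\sigma(i)$, then $d_{\sigma(i)}=d_h+s_{ih}\le\theta$, so the new slack of $i$ for bag $h$ is $0$. Move every such $i$ to the respective $h$. Both before and after this move, the value of an agent is her new utility plus the new price of her bag. If $k\ne z$, the set of held bags gains $z$ and loses $k$, and if $k=z$ nothing changes.
\end{proof}

\emph{Opening a state.} In a closed state, consider all non-negative price vectors under which every agent maximizes value minus price at her own bag. They are the non-negative solutions of a system of difference constraints. Hence there is a coordinatewise least one, and it can be found in polynomial time. Whenever we reach a closed state (including after Phase~1), we switch to these least prices and raise the utilities accordingly.

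To \emph{open} such a state for $j$, take $z=\sigma(j)$. We claim that $T=0$. Otherwise, descend by $T$ and raise $u_j$ by $T$. Since $\delta_k\le T=\delta_z$ for all $k$, (I1) would hold for $j$ as well, with a lower price on $z$, a contradiction. So some $k$ has $d_k=p_k=0$. Lemma~\ref{lem:descent} with $\theta=0$ now gives a $j$-open state with vacant bag $k$, and with the same bags, prices and utilities. If $W$ is the welfare of the closed state, then the total value of the agents other than $j$ becomes
\begin{equation}\label{eq:open}
W-v_j(X_z)+p_z=W-u_j .
\end{equation}

\emph{A step.} Consider a $j$-open state with vacant bag $z$ and a non-empty pool. Choose an item $g$ of the pool, and a set $X'\subseteq X_z$ that contains the seed. Replace $X_z$ by $S=X'\cup\{g\}$, and return $X_z\setminus X'$ to the pool. We use the \emph{basic rule}, in which $X'=X_z$ and $g$ is the pool item of smallest index. (A different rule is used only for Theorem~\ref{thm:MMS}(a).)

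Since $X_z$ had price $0$, (I3) holds for $S$. Set $p_z=\max_{i\in\agents}(v_i(S)-u_i)^+$, which restores (I1). With respect to these bags and prices, let
\[
T_j=\min_k\,[d_k+s_{jk}],
\]
and descend by $\theta=\min[T,T_j]$. As $\delta_k\le s_{jk}$ for all $k$, the inequalities of (I1) continue to hold for $j$, with $u_j$ unchanged. There are two cases.
\begin{itemize}
\item If $T_j\le T$, let $k$ attain the minimum in $T_j$. Then $d_k\le\theta$ and $v_j(X_k)=u_j+p'_k$. Free bag $k$ using Lemma~\ref{lem:descent}, and give it to $j$. The new state is closed.
\item Otherwise, let $k$ attain the minimum in $T$. Then $d_k\le\theta$ and $p'_k=0$. Free bag $k$ using Lemma~\ref{lem:descent}. The new state is $j$-open, and the total value of the agents other than $j$ has increased by
\begin{equation}\label{eq:gain}
p'_z\ \ge\ (v_j(S)-u_j)^+ .
\end{equation}
\end{itemize}

\emph{Trials.} A \emph{trial for $j$} opens the current closed state for $j$, and then performs steps. It \emph{succeeds} as soon as a step yields a closed state, which becomes the current state. It \emph{fails} if it reaches a $j$-open state with an empty pool, and then all its changes are undone. The utility $u_j$ is constant throughout a failed trial for $j$.

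Phase~2 performs successful trials for as long as some agent has one. Each of them shrinks the pool, so there are at most $m$. We call the resulting closed state, from which the trials of all agents fail, \emph{saturated}.

\begin{lemma}\label{lem:TPS}
In a saturated state, $u_j\ge\frac{n}{2n-1}TPS_j$ for every agent $j$.
\end{lemma}

\begin{proof}
At the end of the failed trial for $j$, the bags partition $\items$. Agent $j$ values the vacant bag at most $u_j$. By (I2) and (I3), she values every bag with more than one item at most $2u_j$. Let $n-r$ be the number of non-vacant bags that consist of a single item, so that $1\le r\le n$. For $t=TPS_j$,
\[
nt=\sum_{g\in\items}\min[v_j(g),t]\le(n-r)t+(2r-1)u_j .
\]
Thus $u_j\ge\frac{r}{2r-1}t\ge\frac{n}{2n-1}t$.
\end{proof}

{\bf Phase 3:} Reaching the required welfare.

The pool of a saturated state need not be empty, so its welfare may be too low. We recover the shortfall using \eqref{eq:gain}: whenever $j$ fails to get a bag that she values above $u_j$, the other agents gain at least the difference.

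\begin{lemma}\label{lem:welfare}
From a saturated state one can compute in polynomial time a partial allocation $B$ of welfare at least $\sum_iPS_i$, and numbers $u'_i\ge u_i$, such that $v_i(B_i)\ge u'_i$ for all $i$, and (I2) and (I3) hold for $u'$ and the bundles of $B$.
\end{lemma}

\begin{proof}
Let $p$ and $u$ refer to the saturated state, and let $P=\sum_kp_k$. The welfare of this state is $W=\sum_iu_i+P$. Let $\Delta=\sum_iPS_i-W$. If $\Delta\le0$, the state itself will do. Otherwise, since
\[
\sum_{j\in\agents}\bigl(v_j(\items)-nu_j-P\bigr)=n\Delta,
\]
some agent $j$ has $v_j(\items)\ge nu_j+P+\Delta$.

Let $S_1,S_2,\ldots$ be the sets created by the steps of the failed trial for $j$, and let $e_t=(v_j(S_t)-u_j)^+$. Consider the bags at the end of this trial. A bag $k$ that was never changed is worth at most $u_j+p_k$ to $j$. Any other bag equals $S_t$ for the last step $t$ that changed it, and is worth at most $u_j+e_t$. Different bags correspond to different steps, and the bags cover $\items$. Hence
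\begin{equation}\label{eq:cover}
v_j(\items)\le nu_j+P+\sum_te_t ,
\end{equation}
and so $\sum_te_t\ge\Delta>0$.

Let $t^*$ be the last step with $e_{t^*}>0$. Replay the trial until $S_{t^*}$ has been formed. Give this set to $j$ without performing the descent, and let the other agents keep their bags. This is $B$, and $u'$ is the vector of utilities at that moment. Agent $j$ has value $u_j+e_{t^*}>u_j=u'_j$, every other agent $i$ has value at least $u'_i$, and (I2) and (I3) hold. All earlier steps ended in $j$-open states. By \eqref{eq:open} and \eqref{eq:gain}, the welfare of $B$ is therefore at least
\[
\Bigl(W-u_j+\sum_{t<t^*}e_t\Bigr)+(u_j+e_{t^*})=W+\sum_te_t\ge W+\Delta=\sum_iPS_i . \qedhere
\]
\end{proof}

{\bf Phase 4:} Allocating the pool.

Starting from $B$, run the procedure of Lipton et al.\ \cite{LMMS04}. While the pool is non-empty, rotate bundles along envy cycles until none is left, and then add the pool item of smallest index to a bundle that nobody envies. No agent's value decreases. We verify that the resulting allocation $A$ proves Proposition~\ref{pro:main}.

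\medskip
{\bf The allocation is $\frac{n}{2n-1}$-TPS and has the required welfare.} Both properties hold for $B$ by Lemmas~\ref{lem:TPS} and~\ref{lem:welfare}, and Phase~4 preserves them.

\medskip
{\bf The allocation is EF1.} In $B$, no agent envies a bundle once its most recent item is removed. This follows from (I3), as $v_i(B_i)\ge u'_i$. Rotations preserve this property, and so does adding an item to a bundle that nobody envies. As all items are allocated, summing the EF1 inequalities of an agent shows that $A$ is also Prop1.

\medskip
{\bf The allocation is computed in polynomial time.} Phase~2 attempts at most $n(m+1)$ trials. Each has at most $m$ steps, and a step is one shortest path computation. The initial dual solution can be taken to be integral, and then all prices and utilities are integers bounded by $\max_iv_i(\items)$. The other phases consist of a matching computation, one more trial, and the polynomial time procedure of \cite{LMMS04}.

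\medskip
This completes the proofs of Proposition~\ref{pro:main} and of Theorem~\ref{thm:main}.

\section{Further Best-of-Both-Worlds Guarantees}

\subsection{Ex-Ante Envy-Freeness}

By (I1), a closed state is an envy-freeable partial allocation. Phases~3 and~4 may destroy this property, so here we finish differently.

\begin{proof}[Proof of Theorem~\ref{thm:EF}]
Run Phases~1 and~2 with the basic rule, and let $B$ be the partial allocation of the saturated state. It is envy-freeable, it is EF1 by (I3), and it is $\frac{n}{2n-1}$-TPS by Lemma~\ref{lem:TPS}.

To see that $B$ is Prop1, fix $j$ and let $b=\max_{g\notin B_j}v_j(g)$. At the end of the failed trial for $j$, each bag either equals $B_j$ or has its most recent item outside $B_j$. In the latter case it is worth at most $u_j+b\le v_j(B_j)+b$ to $j$. These bags cover $\items$, so $PS_j\le v_j(B_j)+b$. Part~2 of Lemma~\ref{lem:mix} now gives the claim about partial allocations.

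To allocate all items, divide the pool as in \cite{BDNSV20}. Pad it with items of value $0$ until its size is a multiple of $n$. In each round, give every agent one of the remaining items according to a maximum weight matching. Let $R_i$ be the set that agent $i$ collects, and let $A_i=B_i\cup R_i$.

As in Phase~1, the matching of each round is envy-freeable. Adding up the prices of all rounds and those of $B$ shows that $A$ is envy-freeable. An agent values her item of a round at least as much as any item of the next round, so she values $R_k$ without its first item at most $v_i(R_i)$. Since $B$ is EF1, $A$ is EF2. Adding items preserves Prop1 and the TPS guarantee. Part~2 of Lemma~\ref{lem:mix} completes the proof.
\end{proof}

\subsection{The Maximin Share and Epistemic EFX}

An instance is \emph{ordered} if its items are $1,\ldots,m$ and $v_i(1)\ge\cdots\ge v_i(m)$ for every agent. The \emph{ordered version} $\hat v$ of an instance is obtained by sorting the item values of each agent separately. This changes none of the shares. The following lemma is essentially known \cite{BL16,BK20,CGRSV23}, and we include a proof in Appendix~\ref{app:proofs}.

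\begin{lemma}\label{lem:order}
Given an allocation $\hat A$ for the ordered version, one can compute in polynomial time an allocation $A$ for the original instance with $v_i(A_i)\ge\hat v_i(\hat A_i)$ for all $i$. If $\hat A$ is EF1 then $A$ is Prop1, and if $\hat A$ is EFX then $A$ is epistemic EFX.
\end{lemma}

By Lemmas~\ref{lem:mix} and~\ref{lem:order}, it suffices to show that on ordered instances the allocation of Proposition~\ref{pro:main} can be made $\rho_n$-MMS, and that it can be made EFX. In an ordered instance we may take the seeds to be $1,\ldots,n$, with item $k$ in bag $k$.

\begin{proof}[Proof of Theorem~\ref{thm:MMS}(b)]
Under the basic rule, the steps leading to the final allocation add the items in order of increasing index, and so does Phase~4. Hence the most recent item of a bundle is a least valuable one for every agent. No bundle is envied once this item is removed, so the allocation is EFX.
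\end{proof}

For part (a), we use failed trials to produce partitions of the following form.

\begin{lemma}\label{lem:nested}
Let $v$ be additive with $v(1)\ge v(2)\ge\cdots$, and let $Y_1,\ldots,Y_r$ partition the items, with $\{k,2r+1-k\}\subseteq Y_k$ for all $k$. Suppose that every $Y_k$ is worth at most $c$ after removing its last item (the one of largest index), and that one of the sets, $Z$, is worth at most $c$ as a whole. Then $c\ge\rho_r\mu$, where $\mu$ is the maximin share of $v$ for $r$ agents.
\end{lemma}

\begin{proof}
We use induction on $r$. Suppose first that $v(r)+v(r+1)>c$. Then $Y_r=\{r,r+1\}$ and $Y_r\ne Z$, so $r\ge2$. Some part of a maximin partition contains two of the items $1,\ldots,r+1$. By exchanges that do not hurt the other parts, we may assume that it contains $r$ and $r+1$. So deleting $Y_r$ and one agent does not decrease $\mu$. After renumbering, the hypotheses hold for $r-1$. As $\rho_{r-1}\ge\rho_r$, we are done in this case.

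Now suppose that $v(r)+v(r+1)\le c$. Every item after $r$ is worth at most $c/2$, and hence $r\mu\le c+(r-1)\frac{3c}{2}$. This gives $c\ge\frac{2r}{3r-1}\mu$. It remains to show that $c\ge\frac7{10}\mu$. We may assume that $c>0$. Scale so that $c=7$, and suppose for contradiction that $\mu>10$. All items are worth at most $7$, and those after $r$ are worth at most $3.5$.

We claim that for every $k$,
\begin{equation}\label{eq:dichotomy}
v(2r+1-k)>3\qquad\text{or}\qquad v(k)>6 .
\end{equation}
Indeed, some $Y_h$ is worth more than $10$, so its last item is worth more than $3$. If that item comes after $2r$, the first alternative holds for all $k$. Otherwise $Y_h=\{h,2r+1-h\}$ and $v(h)>6.5$. Then the first alternative holds for $k\ge h$, and the second for $k\le h$.

Give item $g$ \emph{weight} $4$ if $v(g)\ge4$, and weight $\min[v(g),2]$ otherwise. Items after $r$ have weight at most $2$.

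\emph{Every $Y_k$ has weight at most $6$, and $Z$ has weight less than $6$.} If $v(k)\ge4$ and $v(2r+1-k)>3$, these two items together are worth more than $7$. So they make up all of $Y_k$, which has weight $6$ and is not $Z$. Otherwise, by \eqref{eq:dichotomy}, either both items have values in $(3,4)$, or $v(k)>6$. Let $H$ consist of both items in the first case, and of item $k$ in the second. Then $H$ has weight $4$ and value above $6$. Let $R=Y_k\setminus H$. If $|R|\le1$, the weight of $R$ is at most $2$. If $|R|\ge2$, then $R$ without its last item is worth less than $1$, and hence so is the last item, and the weight of $R$ is less than $2$. If $Y_k=Z$, then $v(R)<1$ and the weight of $Z$ is less than $5$.

\emph{Every set of value above $10$ has weight at least $6$.} This is clear if it has two items of value at least $4$. If it has exactly one, the other items are worth more than $3$ in total, and so have weight at least $2$. If it has none, let $q$ be the number of its items with value in $[2,4)$. If $q\ge3$ we are done. If $q\le2$, the weight is at least $2q+(10-4q)\ge6$.

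The total weight is thus less than $6r$, while a maximin partition shows that it is at least $6r$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MMS}(a)]
We run the algorithm of Section~\ref{sec:main} on an ordered instance, with a different rule for the steps. Call item $2n+1-k$ the \emph{partner} of bag $k$. Initially all partners are \emph{reserved}, and pool items that are not reserved are \emph{free}. The set of reserved items is restored when a trial is undone.

Before a step, if the vacant bag is a singleton $\{z\}$, we make the singleton bag $\{b\}$ of largest index vacant instead. This is possible: if $b>z$ and $i$ holds $\{b\}$, then
\[
u_i+p_b=v_i(b)\le v_i(z)\le u_i .
\]
So $p_b=0$, and moving $i$ to $\{z\}$ gives an open state in which no agent's value has changed. With $z$ denoting the bag that is now vacant, the rule is as follows.
\begin{enumerate}
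\item If $X_z$ is a singleton and its partner is reserved, add the partner, which ceases to be reserved.
\item Otherwise, if no item is free, first \emph{release} the reserved item of largest index, making it free. Then add the free item $g$ of smallest index, and return to the pool all items of $X_z$ with index above $g$.
\end{enumerate}

\emph{Running time.} Consider a \emph{history}, that is, a sequence of successful trials followed by one more trial. It has at most $n$ steps of the first kind and at most $n$ releases. Until the next release, the items added by steps of the second kind have strictly increasing indices. So a history has $O(nm)$ steps. Every successful trial has at least one step, so Phase~2 reaches a saturated state in polynomial time. The rest of Section~\ref{sec:main} does not depend on the rule, and Proposition~\ref{pro:main} holds for the output. It remains to show that $u_j\ge\rho_nMMS_j$ in the saturated state.

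\emph{Structure of the bags.} Fix $j$, let $c=u_j$, and consider the history that ends with the failed trial for $j$ from the saturated state. Along it, the utility of $j$ is at most $c$. The most recent item of a bag is always its item of largest index. So at all times, $j$ values every bag without its last item at most $c$, and she values the vacant bag of every open state at most $c$.

Let $\ell$ denote the number of releases so far. By induction over the steps, as long as some item is reserved, the singleton bags are $1,\ldots,b$ for some $b>\ell$, the reserved items are the partners of bags $\ell+1,\ldots,b$, and bags $b+1,\ldots,n$ contain their partners. Free items always have index above $2n-\ell$, so neither a seed nor a partner added by a step of the first kind is ever returned. The history ends with an empty pool. Hence, if $h$ is its total number of releases, bags $h+1,\ldots,n$ contain their partners at the end. We distinguish two cases.

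\begin{itemize}
\item Suppose that $h=0$ or $v_j(h)>c$. Bags $1,\ldots,h$ were never vacant in an open state, so they are still singletons. Take the partition at the end of the history, and let $h'=h$.
\item Suppose that $h\ge1$ and $v_j(h)\le c$. Consider the moment just before the $h$th release. The pool consists exactly of the partners of the singleton bags $h,\ldots,b$. The vacant bag is not a singleton, or else the step would have been of the first kind. For the analysis, put each pool item in the bag whose partner it is. Each of these bags, without its last item, is worth at most $v_j(h)\le c$. Take this partition, and let $h'=h-1$.
\end{itemize}

In both cases we have a partition of $\items$ in which bags $1,\ldots,h'$ are singletons, all other bags contain their partners, and one of these other bags (the vacant one) is worth at most $c$. Delete the $h'$ singletons and $h'$ agents. This does not decrease the maximin share, since at least $n-h'$ parts of a maximin partition are untouched. After renumbering, Lemma~\ref{lem:nested} applies with $r=n-h'$, and gives $c\ge\rho_rMMS_j\ge\rho_nMMS_j$.
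\end{proof}

\section{Discussion}

We have shown that the best fraction of the TPS that can be guaranteed ex-post is exactly $\frac{n}{2n-1}$, whether one requires nothing ex-ante, proportionality, or envy-freeness.

\subsection{Other Fairness Guarantees}

We do not know whether ex-ante envy-freeness, EF1 and $\frac{n}{2n-1}$-TPS can hold together when all items must be allocated. Theorems~\ref{thm:main} and~\ref{thm:EF} give this combination after any one of three relaxations: envy-freeness to proportionality, EF1 to EF2, or allocations to partial allocations. In the last case, the distribution is not guaranteed to be ex-ante proportional. For submodular valuations there need not be an envy-freeable EF1 allocation of all items \cite{PV26}, so a proof of the full combination through Lemma~\ref{lem:mix} would have to use more than submodularity.

We do not claim that the ratio in Theorem~\ref{thm:MMS}(a) is optimal. It remains open whether ex-ante proportionality is compatible with the ratio $\frac79$ of \cite{HZ25}, or even with $\frac34$.

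\subsection{Extension to Subadditive Valuations}

Apart from the claims about the TPS and Prop1, the proof of Theorem~\ref{thm:main} uses additivity only in \eqref{eq:cover}, where subadditivity suffices. Hence for monotone subadditive valuations there is a distribution over EF1 allocations that gives every agent at least $v_i(\items)/n$ in expectation. By (I2), in these allocations no agent values a bundle of two or more items at more than twice her own. Feldman et al.\ \cite{FMNP24} obtain comparable ex-post guarantees together with ex-ante $\frac12$-envy-freeness, which yields $v_i(\items)/(2n)$ in expectation.

\appendix
\section{Missing Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:mix}]
We associate with every $A\in\good$ an integer vector $f(A)$ of some dimension $D$, so that the desired ex-ante property reads $E[f(A)]\ge0$. We first show that, given a positive rational vector $y$, we can find $A\in\good$ with $y\cdot f(A)\ge0$.

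In part~1, let $D=n$ and $f_i(A)=nv_i(A_i)-v_i(\items)$. It suffices to run the given algorithm with $w$ proportional to $y$.

In part~2, let $D=n(n-1)$ and $f_{ik}(A)=v_i(A_i)-v_i(A_k)$ for $i\ne k$. Following \cite{PV26}, view the numbers $y_{ik}$ as transition rates of a Markov chain. The chain is irreducible, so solving a linear system gives a positive rational $\pi$ with $\sum_{k\ne i}\pi_iy_{ik}=\sum_{k\ne i}\pi_ky_{ki}$ for all $i$. Scale $\pi$ so that the numbers $w_i=1/\pi_i$ are integers. The output $A$ for these weights has prices with $w_if_{ik}(A)\ge p_i-p_k$. Therefore
\[
y\cdot f(A)\ge\sum_{i\ne k}\pi_iy_{ik}(p_i-p_k)=0 .
\]

For $\mathcal S\subseteq\good$, let $Q(\mathcal S)$ be the polyhedron of vectors $y$ that have all coordinates at least $1$ and satisfy $y\cdot f(A)\le-1$ for all $A\in\mathcal S$. These inequalities have polynomial encoding length. For every rational $y$ we can find in polynomial time an inequality of $Q(\good)$ that $y$ violates. So $Q(\good)$ is empty, and we have a separation oracle for it. (If we ever meet $f(A)=0$, we simply output $A$.)

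The ellipsoid method decides in oracle-polynomial time whether a polyhedron is empty, given a separation oracle and a bound on the encoding length of its defining inequalities \cite[Theorem~6.4.1]{GLS88}. Let $\mathcal S$ be the polynomially many allocations that our oracle returns during this run. The same run is valid for $Q(\mathcal S)$, so $Q(\mathcal S)$ is empty too.

If no distribution over $\mathcal S$ had $E[f(A)]\ge0$, the minimax theorem would give $y\ge0$ with $y\cdot f(A)<0$ for all $A\in\mathcal S$. Perturbing $y$ to be positive and scaling it up would give a point of $Q(\mathcal S)$. So such a distribution exists. To find one, maximize the first coordinate of $E[f(A)]$ over distributions on $\mathcal S$, subject to the other $D-1$ coordinates being non-negative. The optimum of this LP is non-negative. It has $D$ constraints apart from the non-negativity of the probabilities, so a basic optimal solution is supported on at most $D$ allocations.
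\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:order}]
Fix for each agent a ranking of the original items by non-increasing value. For $t=1,\ldots,m$, the owner of item $t$ in $\hat A$ picks her highest ranked remaining original item. This defines $A$.

Fix an agent $i$. An item that she picks at time $t$ is among her top $t$ items. So for every $t$, the set $A_i$ contains at least $|\hat A_i\cap\{1,\ldots,t\}|$ of her top $t$ items. Let $\phi$ map $\hat A_i$ onto $A_i$, and the complement of $\hat A_i$ onto the complement of $A_i$, preserving order in both cases. Then $\phi(g)$ has rank at most $g$ if $g\in\hat A_i$, and rank at least $g$ otherwise. Hence $v_i(\phi(g))\ge\hat v_i(g)$ on $\hat A_i$, and $v_i(\phi(g))\le\hat v_i(g)$ elsewhere. In particular, $v_i(A_i)\ge\hat v_i(\hat A_i)$.

In the allocation $(\phi(\hat A_1),\ldots,\phi(\hat A_n))$ agent $i$ holds $A_i$, and each of her EF1 or EFX inequalities for $\hat A$ remains true. For EFX, this is what epistemic EFX requires. For EF1, summing the inequalities gives the Prop1 condition for $i$, which depends only on $A_i$.
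\end{proof}

\end{document}
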